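\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\newmdenv[hidealllines=true,backgroundcolor=gray!20]{wrapper}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}

\title{Online Edge Coloring via Staggered Greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1992, Bar-Noy, Motwani and Naor conjectured that $(1+o(1))\Delta$ colors suffice to color the edges of an $n$-node graph online, once its maximum degree $\Delta$ is $\omega(\log n)$. Bhattacharya, Grandoni and Wajc [SODA'21] proved this for random-order arrivals by the Nibble Method, using $\Delta+O(\Delta^{\gamma}\log^{1-\gamma}n)$ colors for a constant $\gamma<1$. Blikstad, Svensson, Vintan and Wajc [STOC'24] proved it for adversarial arrivals, using martingales and a reduction to online matching.

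\smallskip

We give a short, elementary proof of the first theorem, with $\gamma=5/6$. The proof applies to every fixed arrival order, so it also reproves the conjecture itself.

\smallskip

Our algorithm splits the edges into subgraphs and colors each subgraph greedily. Within its subgraph, an edge that is late at one endpoint is early at the other, and on such inputs greedy is nearly optimal. The split never looks at the colors, and analyzing it takes only the Chernoff bound for binomial variables.
\end{abstract}

\section{Introduction}

A proper edge coloring of a simple graph gives different colors to any two edges that share a node. A graph of maximum degree $\Delta$ needs at least $\Delta$ colors, and by Vizing's theorem \cite{Viz} it needs at most one more. This paper concerns how close to this bound one can get without seeing the graph in advance, and how easily.

\medskip
\noindent\textbf{Online edge coloring:}
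The algorithm is told the number of nodes $n$ and the maximum degree $\Delta$ of a simple graph $G$. It then receives the edges one by one, and must fix the color of each before seeing the next. The \emph{greedy} algorithm gives each edge the least positive integer not yet used at either endpoint, and so uses at most $2\Delta-1$ colors. Bar-Noy, Motwani and Naor \cite{BMN} proved that this cannot be improved when $\Delta$ is small relative to $n$. They conjectured that for $\Delta=\omega(\log n)$, a randomized algorithm can get by with $(1+o(1))\Delta$ colors.

\medskip
\noindent\textbf{Random-order arrivals:}
Suppose that the graph is arbitrary, but its edges come in uniformly random order. In this model, Aggarwal et al.\ \cite{AMSZ} obtained $(1+o(1))\Delta$ colors for multigraphs with $\Delta=\omega(n^2)$, and Bahmani et al.\ \cite{BMM} obtained $1.26\Delta$ colors for $\Delta=\omega(\log n)$. The main theorem of Bhattacharya, Grandoni and Wajc \cite[Theorem~1.1]{BGW} then settled the conjecture for random order.

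\begin{wrapper}
\begin{thm}[\cite{BGW}]\label{thm:ro}
There are a constant $\gamma\in(0,1)$ and an online algorithm with the following guarantee. If the edges of an $n$-node graph of maximum degree $\Delta=\omega(\log n)$ arrive in random order, then w.h.p.\ the algorithm properly colors them with $\Delta+O(\Delta^{\gamma}\log^{1-\gamma}n)$ colors.
\end{thm}
\end{wrapper}

\noindent\textbf{Adversarial arrivals:}
Blikstad, Svensson, Vintan and Wajc \cite{BSVW24} later proved the conjecture against an oblivious adversary, who fixes both the graph and the order in advance. Theirs is the simplest argument we know that yields Theorem~\ref{thm:ro} in full. It designs an online matching algorithm whose probabilities depend on its past random choices, and controls these probabilities by applying Freedman's inequality to a martingale. It then invokes a multi-phase reduction from edge coloring to matching \cite{CPW,SW}.

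We show that none of these steps is needed. We prove the following statement from scratch, and Theorem~\ref{thm:ro} follows by conditioning on the order.

\begin{wrapper}
\begin{thm}\label{thm:main}
For every constant $c>0$ there is a randomized online algorithm with the following guarantee. For every $n$-node simple graph of maximum degree $\Delta$ and every fixed arrival order, it outputs a proper edge coloring, which with probability at least $1-n^{-c}$ uses $\Delta+O(\Delta^{5/6}\log^{1/6}n)$ colors.
\end{thm}
\end{wrapper}

As in \cite{BGW}, the algorithm knows only $n$ and $\Delta$, and the graph need not be regular. Our contribution is the algorithm and its proof, rather than the bound: the additive term is smaller than the one proved in \cite{BGW}, but larger than that of \cite{BSVW24}.

\subsection{Our Techniques}

\noindent\textbf{When greedy is good:}
If an edge is the $i$-th to arrive at one endpoint and the $j$-th at the other, then greedy gives it a color below $i+j$. In a $d$-regular graph the maximum of $i+j$ is $2d$, but its average over the edges is only $d+1$, whatever the order. So greedy loses its factor of two on edges that are late at \emph{both} endpoints. We split $G$ online into $k$ subgraphs so that, counting within its own subgraph, every edge has $i+j\le(1+o(1))\Delta/k$. Running greedy on each subgraph with separate colors then gives the theorem.

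\medskip
\noindent\textbf{Staggered windows:}
Each node cuts the sequence of its own edges into phases of equal length. It fills each subgraph at a steady rate during a short window of $w$ phases, and its windows for different subgraphs are staggered. At any moment, then, the node has windows of every \emph{age} $1,\dots,w$. An arriving edge picks a random $a\in\{1,\dots,w\}$ and joins a subgraph whose window has age $a$ at one endpoint and age $w+1-a$ at the other. In that subgraph the endpoints have at most roughly $\frac aw\cdot\frac\Delta k$ and $\frac{w+1-a}{w}\cdot\frac\Delta k$ edges so far, and these add up to about $\Delta/k$.

\medskip
\noindent\textbf{Two points determine a line:}
For this to work, any two prescribed starting phases at the two endpoints must be realized by some subgraph. We therefore index the subgraphs by the non-vertical lines of a finite plane, and give each node a random point of the plane. The window of a line at a node starts at the height of the line above that node's point. Once the point of a node is fixed, its edges join subgraphs independently of one another, since its neighbors' points are independent. Hence every count that we need to bound is binomial.

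\subsection{Further Related Work}

The proof in \cite{BGW} adapts the nibble algorithm of Dubhashi, Grable and Panconesi \cite{DGP}. It follows palette sizes and color degrees over many rounds, and treats irregular graphs by estimating degrees and inserting dummy edges. Two other proofs are specific to random order. Kulkarni et al.\ \cite{KLSST} reduce to locally tree-like graphs; their additive term improves on $\Delta$ by at most a power of $\log\Delta$, which falls short of Theorem~\ref{thm:ro}. Dudeja, Goswami and Saks \cite{DGS} show by a martingale analysis that choosing a random free color out of $(1+\epsilon)\Delta$ succeeds, for every constant $\epsilon>0$.

For adversarial order, a simple algorithm was known for bipartite graphs under one-sided vertex arrivals \cite{BSVWbip}. For edge arrivals, Blikstad et al.\ \cite{BSVW25} bypass the reduction to matching by maintaining a probability for every edge--color pair, which they analyze with several martingales. This gives a deterministic algorithm for $\Delta=\omega(\log n)$ and a randomized one for $\Delta=\omega(\sqrt{\log n})$. We do not recover these two stronger results. The proofs above must all control how the colors free at neighboring nodes are correlated. In ours, a common free color exists by counting.

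Several of our ingredients are borrowed. Random splitting into subgraphs with separate palettes is an old device (see, e.g., \cite{KS}), and so is coloring a sparse remainder greedily \cite{DGP,BGW}. The closest precedents for our splitting rule come from streaming edge coloring. There, Behnezhad et al.\ \cite{BDHKS} and Charikar and Liu \cite{CL} color an edge by a pair of counters kept at its endpoints. Behnezhad and Saneian \cite{BS} add random shifts to degree counters (see also \cite{GS}). Chechik, Chen and Zhang \cite{CCZ} pick a palette from a table indexed by the shifted counters of the two endpoints. These methods aim to save memory, and do not reach $(1+o(1))\Delta$ colors. Our use of lines is the usual construction of pairwise independent hash functions \cite{CW}. What we believe to be new is pairing complementary ages, so that the trivial bound for greedy becomes nearly optimal.

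\section{The Basic Algorithm}\label{sec:alg}

Fix a simple graph $G$ with $n$ nodes and maximum degree $\Delta$, and fix an order of its edges. Write $[k]=\{1,\dots,k\}$. The algorithm has one parameter, a prime $p$ with $p^3\le\Delta$. Put
\[
w:=\lfloor\sqrt p\rfloor,\qquad B:=\left\lceil\frac{\Delta}{p-w}\right\rceil,\qquad \mu:=\frac{B}{wp}.
\]
If $e$ is the $j$-th edge to arrive at a node $v$, then its \emph{phase} at $v$ is
\[
t_v(e):=\lceil j/B\rceil\in[p-w].
\]
Phases are not random, and a node has at most $B$ edges in each phase.

We work in the plane $\F_p^2$, reducing coordinates modulo $p$. A \emph{line} always means a non-vertical line, that is, a set $\{(x,\alpha x+\beta):x\in\F_p\}$ with $\alpha,\beta\in\F_p$. There are $p^2$ lines, and exactly one passes through any two points with different first coordinates. Algorithm~\ref{alg} partitions the edges among subgraphs $G_\ell$, one for each line $\ell$, and a leftover subgraph $G_\infty$. All of its random draws are independent.

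\begin{algorithm}[ht]
\caption{The Basic Algorithm}\label{alg}
\begin{algorithmic}[1]
\State Every node $v$ draws a uniform point $(x_v,y_v)\in\F_p^2$.
\For{each arriving edge $e=uv$}
\State Draw $(a_u(e),a_v(e))$ uniformly from $\{(a,\,w+1-a):a\in[w]\}$. \Comment{The \emph{ages} of $e$}
\State $Q_z(e)\gets\bigl(x_z,\;y_z+t_z(e)-a_z(e)\bigr)$ for $z\in\{u,v\}$.
\If{$x_u\ne x_v$}
\State Add $e$ to $G_\ell$, where $\ell$ is the line through $Q_u(e)$ and $Q_v(e)$.
\Else
\State Add $e$ to $G_\infty$.
\EndIf
\State Color $e$ greedily within its subgraph, using colors private to that subgraph.
\EndFor
\end{algorithmic}
\end{algorithm}

Formally, a color is a pair consisting of a subgraph's name and a positive integer. If colors must be named $1,2,\dots$, we number these pairs in order of first use.

For a subgraph $H$ and an edge $e$ of $H$, consider the sum of the degrees in $H$ of the two endpoints of $e$, just after $e$ arrives. Let $\sigma(H)$ be the largest such sum, or $0$ if $H$ has no edges.

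\begin{obs}\label{obs:greedy}
Algorithm~\ref{alg} always produces a proper edge coloring, with at most $\sigma(G_\infty)+\sum_\ell\sigma(G_\ell)$ colors.
\end{obs}

\begin{proof}
Greedy colors each subgraph $H$ properly, and different subgraphs share no colors. An edge of $H$ meets fewer than $\sigma(H)$ earlier edges of $H$, so it gets one of the first $\sigma(H)$ colors of $H$.
\end{proof}

From here on colors play no role. All we need is the following property of the partition, which we prove in Section~\ref{sec:analysis}.

\begin{thm}\label{thm:key}
With probability at least $1-n^2\exp(-\Delta/(3p^3))$, we have $\sigma(G_\ell)\le(w+3)\mu$ for every line $\ell$, and $\sigma(G_\infty)\le4\Delta/p$.
\end{thm}

\begin{cor}\label{cor:colors}
With probability at least $1-n^2\exp(-\Delta/(3p^3))$, Algorithm~\ref{alg} uses at most $\Delta+38\Delta/\sqrt p$ colors.
\end{cor}

\begin{proof}
Since $w\le p/2$, $w^2\le p$ and $wp\le\Delta$, we have
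\[
pB\le\frac{p\Delta}{p-w}+p\le\Bigl(1+\frac{2w}{p}\Bigr)\Delta+p\le\Bigl(1+\frac3w\Bigr)\Delta.
\]
By Observation~\ref{obs:greedy}, on the event of Theorem~\ref{thm:key} the number of colors is at most
\[
p^2(w+3)\mu+\frac{4\Delta}{p}
=\Bigl(1+\frac3w\Bigr)pB+\frac{4\Delta}{p}
\le\Bigl(1+\frac3w\Bigr)^2\Delta+\frac{4\Delta}{w}
\le\Bigl(1+\frac{19}{w}\Bigr)\Delta.
\]
Finally, $w\ge\sqrt p/2$.
\end{proof}

\section{Analysis of the Basic Algorithm (Proof of Theorem~\ref{thm:key})}\label{sec:analysis}

Fix a node $v$ and a line $\ell$. The line has exactly one point with first coordinate $x_v$, and the set $I:=\{1-w,\dots,p-w\}$ consists of $p$ consecutive integers. So there is a unique $s(v,\ell)\in I$ with
\[
\bigl(x_v,\;y_v+s(v,\ell)\bigr)\in\ell.
\]
This number depends only on $\ell$ and the point of $v$. The next lemma says that the window of $\ell$ at $v$ consists of the $w$ phases following phase $s(v,\ell)$.

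\begin{lem}\label{lem:age}
Every edge $e$ of $G_\ell$ at $v$ satisfies $a_v(e)=t_v(e)-s(v,\ell)$. In particular, the ages at $v$ of these edges are non-decreasing in order of arrival.
\end{lem}

\begin{proof}
The integer $t_v(e)-a_v(e)$ lies in $I$, and $Q_v(e)\in\ell$. By uniqueness, this integer is $s(v,\ell)$. The second claim follows because phases at $v$ are non-decreasing.
\end{proof}

For $a\in[w]$, let $N(v,\ell,a)$ be the number of edges $e$ of $G_\ell$ at $v$ with $a_v(e)\le a$, over the whole run. Let $N_\infty(v)$ be the final degree of $v$ in $G_\infty$.

\begin{lem}\label{lem:binomial}
Conditioned on any value of $(x_v,y_v)$, the variable $N(v,\ell,a)$ is binomial with mean at most $a\mu$, and $N_\infty(v)$ is binomial with mean at most $\Delta/p$.
\end{lem}

\begin{proof}
Given $(x_v,y_v)$, the subgraph that receives an edge $e=uv$ is determined by the ages of $e$ and the point of $u$. As $G$ is simple, different edges at $v$ have different endpoints $u$. So these data are mutually independent over the edges at $v$. Each such edge joins $G_\infty$ with probability $1/p$, which proves the claim about $N_\infty(v)$.

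The conditioning also fixes $s:=s(v,\ell)$. By Lemma~\ref{lem:age}, only edges whose phase at $v$ lies in $\{s+1,\dots,s+a\}$ can be counted by $N(v,\ell,a)$. These form a fixed set of at most $aB$ edges. An edge $e=uv$ of this set is counted if and only if
\begin{enumerate}
\item[(i)] $a_v(e)=t_v(e)-s$, and
\item[(ii)] $Q_u(e)$ is one of the $p-1$ points of $\ell$ whose first coordinate is not $x_v$.
\end{enumerate}
Event (i) has probability $1/w$. Given the ages of $e$, the point $Q_u(e)$ is a fixed translate of $(x_u,y_u)$, and is therefore uniform in $\F_p^2$. So each edge of the set is counted independently with probability $\frac1w\cdot\frac{p-1}{p^2}$, and the mean is at most $aB/(wp)=a\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Apply the Chernoff bound (Fact~\ref{fact:chernoff}) to the two variables of Lemma~\ref{lem:binomial}, with $\delta=1/a$ and $\delta=1$ respectively, and average over the point of $v$. This gives
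\[
\Pr\bigl[N(v,\ell,a)\ge(a+1)\mu\bigr]\le\exp\Bigl(-\frac{\mu}{3a}\Bigr),
\qquad
\Pr\Bigl[N_\infty(v)\ge\frac{2\Delta}{p}\Bigr]\le\exp\Bigl(-\frac{\Delta}{3p}\Bigr).
\]
Since $\mu/a\ge B/(w^2p)\ge\Delta/p^3$, both bounds are at most $\exp(-\Delta/(3p^3))$. Over all $v$, $\ell$ and $a$, there are $n(p^2w+1)\le np^3\le n\Delta\le n^2$ such events. By a union bound, with the claimed probability none of them occurs. Assume this from now on.

Let $e=uv$ be an edge of $G_\ell$. By Lemma~\ref{lem:age}, every edge of $G_\ell$ at $v$ that arrives no later than $e$ has age at most $a_v(e)$ at $v$, and likewise for $u$. So just after $e$ arrives, the degrees of $u$ and $v$ in $G_\ell$ sum to at most
\[
N\bigl(u,\ell,a_u(e)\bigr)+N\bigl(v,\ell,a_v(e)\bigr)\le\bigl(a_u(e)+a_v(e)+2\bigr)\mu=(w+3)\mu.
\]
Hence $\sigma(G_\ell)\le(w+3)\mu$. Also, $\sigma(G_\infty)\le2\max_vN_\infty(v)\le4\Delta/p$.
\end{proof}

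\section{Adversarial and Random-Order Online Algorithms}

It remains to choose the prime.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ has an edge, so $n\ge2$. Let
\[
R:=\Bigl(\frac{\Delta}{3(c+2)\ln n}\Bigr)^{1/3},
\qquad\text{so that}\qquad
\frac{\Delta}{\sqrt R}=O\bigl(\Delta^{5/6}\log^{1/6}n\bigr).
\]
If $R<2$, run greedy on all of $G$. It uses fewer than $2\Delta\le\Delta+\sqrt2\,\Delta/\sqrt R$ colors.

Otherwise, Bertrand's postulate (Fact~\ref{fact:bertrand}) gives a prime $p$ with $R/2<p\le R$. Then $p^3\le\Delta$, and we run Algorithm~\ref{alg} with this $p$. Its coloring is proper by Observation~\ref{obs:greedy}. By Corollary~\ref{cor:colors}, it uses at most $\Delta+54\Delta/\sqrt R$ colors, except with probability at most $n^2\exp(-\Delta/(3R^3))=n^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ro}]
Use the algorithm of Theorem~\ref{thm:main}. Its random draws are independent of the arrival order. Its guarantee thus holds conditioned on each order, and hence for a uniformly random one. This proves the theorem with $\gamma=5/6$. For $\Delta=\omega(\log n)$, the number of colors is $\bigl(1+O((\log n/\Delta)^{1/6})\bigr)\Delta=(1+o(1))\Delta$.
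\end{proof}

\section{Conclusions and Open Questions}

For $\Delta=\omega(\log n)$, the greedy algorithm becomes asymptotically optimal once the edges are suitably split, and the split needs only a counter and a random point at each node. We end with three questions about how far this approach goes.

\smallskip
\noindent\textbf{The additive term.}
Every online algorithm needs $\Delta+\Omega(\sqrt\Delta)$ colors \cite{CPW}. Can a better split match the upper bound of \cite{BSVW24}, or improve on it?

\smallskip
\noindent\textbf{Adaptive adversaries.}
Lemma~\ref{lem:binomial} requires the graph and its order to be independent of the nodes' points. Is there an equally simple deterministic split? It would give an elementary proof of the deterministic result of \cite{BSVW25}.

\smallskip
\noindent\textbf{Recourse.}
A second result of \cite{BGW}, which we do not address, maintains a $(1+\epsilon)\Delta$-edge-coloring under insertions and deletions, recoloring $\mathrm{poly}(1/\epsilon)$ edges per update in expectation. Can staggered windows achieve this too?

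\appendix
\section{Useful Facts}

The proof relies on just two outside results, both found in textbooks.

\begin{fact}[Chernoff bound; see {\cite[Chapter~1]{DP}}]\label{fact:chernoff}
If $X$ is a binomial random variable, $\kappa\ge\E[X]$ and $0<\delta\le1$, then $\Pr[X\ge(1+\delta)\kappa]\le\exp(-\delta^2\kappa/3)$.
\end{fact}

\begin{fact}[Bertrand's postulate]\label{fact:bertrand}
For every real $x\ge1$ there is a prime $p$ with $x<p\le2x$.
\end{fact}

\end{document}
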